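\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rf}{\par\noindent\hangindent=1em}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf SUPERMEMBRANE DEMOCRACY}

\vspace*{0.9cm}
\begin{center}
\begin{minipage}{12.2cm}\footnotesize
The 28 electric charges of M-theory on $T^7$ are momenta and membrane windings. It is shown that, in every vacuum, every point of their lattice is carried by an exact classical supermembrane, of genus at most three, whose energy equals the BPS mass. The classical supermembrane is therefore `optimally democratic' in the sense proposed by Townsend. When the winding has rank four or more, all BPS membranes are holomorphic curves in rigid motion, with a velocity fixed by a Legendre transform. In almost every vacuum the solutions of genus two and three have no zero modes except those due to broken symmetries. The result is sharp. It fails on $T^8$, no weak coupling limit brings the 28 charges closer to a common mass scale than the membrane limit does, and every charge that is light in any limit is U-dual to a membrane charge.
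\end{minipage}
\end{center}

\bigskip\bigskip

The $p$-form charges of higher-dimensional supersymmetry algebras acquired a physical meaning when they were traced to the Wess-Zumino terms of brane actions (de Azc\'arraga et al.\ 1989). A few years later it was realized that the U-duality group $E_7(\Z)$ mixes the particles obtained by wrapping branes of different dimensions (Hull and Townsend 1995). Townsend (1995) combined these observations. He accounted for all 56 central charges of the D=4 N=8 algebra in terms of momenta and $p$-forms, and concluded that the exact theory prefers no value of $p$. A perturbation theory cannot be so even-handed, since the Dirac condition confines it to a mutually local half of the charges. He called it `optimally democratic' if its spectrum contains every particle with no magnetic charge. The heterotic string passes this test, whereas the type II strings supply only 12 of the 28 electric charges. He suggested that the D=11 supermembrane (Bergshoeff et al.\ 1987) might pass it too, because $T^7$ has 7 momenta and 21 two-cycles.

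This count shows that the membrane has the right {\it types} of charge. Optimal democracy requires more. Each point of a 28-dimensional lattice must be carried by a membrane with exactly the mass dictated by the supersymmetry algebra, and this must remain true as the moduli vary. Several special cases are understood. Toroidal membranes, with or without travelling waves, have been studied at length (Duff et al.\ 1988, Russo and Tseytlin 1997, de Wit et al.\ 1997, Ezawa et al.\ 1997), but a torus can only have winding of rank two. Static holomorphic curves are supersymmetric (Becker et al.\ 1995), and those in $T^4$ and $T^6$ have been counted (Maldacena et al.\ 1999, Bryan et al.\ 2018), but they carry no momentum along the subtorus that they span. This is a serious restriction, because in a generic vacuum the three-form potential forces that momentum to be non-zero for {\it every} charge with winding of rank four or six. Nor can the momentum be supplied by a boost, which is not a symmetry of the torus. Calibration bounds that include momentum are known (Gutowski et al.\ 1999, Hackett-Jones et al.\ 2003), as is the BPS mass (Obers and Pioline 1999). What has been missing, to our knowledge, is a proof that the bound is attained for a general charge.

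We shall give this proof, and so settle Townsend's proposal at the classical level. We shall also find all the BPS membranes with winding of rank at least four, and show that the simplest of them are non-degenerate starting points for semiclassical quantization. It will then be seen that the result cannot be extended to larger tori, and that no other weak coupling limit can improve on it. We do not construct a quantum theory of the membrane, and we return to this limitation at the end.

Take spacetime to be $\R^{1,10-n}\times T^n$, with $n\le9$ and $T^n=V/L$ for a lattice $L$ in $V=\R^n$. By a vacuum we mean a flat metric $g$ on $V$, used to identify vectors with covectors, and a constant three-form $C$. For $n=7$ these are 63 of the 70 moduli. The other seven enter the central charges only when there is magnetic charge (Obers and Pioline 1999), so they can be ignored. Set the tension and $\hbar$ to one, set the fermions to zero, and choose the gauge $X^0=t$. A configuration then consists of a smooth map $X$ from a closed oriented surface $\Sigma$ to space, and a kinetic momentum density $p$ orthogonal to the surface. In terms of the tangent bivector $\xi=\partial_1X\wedge\partial_2X$, the energy, momentum and winding are
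\begin{equation}
H=\int_\Sigma\sqrt{p^2+|\xi|^2}\ ,\qquad P=\int_\Sigma p\ ,\qquad Z=\int_\Sigma\xi\ .
\label{charges}
\end{equation}
We take the total momentum in the non-compact directions to vanish. The winding $Z$ lies in $\Lambda^2L$. The quantized momentum is not $P$ but
\begin{equation}
\Pi=P+C(\,\cdot\,,Z)\ ,\qquad \Pi(\lambda)\in2\pi\Z\quad\hbox{for all }\lambda\in L\ .
\label{canonical}
\end{equation}
An electric charge is a pair $(\Pi,Z)$. We write $2k$ for the rank of $Z$, so that $k\le4$, and $k\le3$ on $T^7$. By the normal form for integer antisymmetric matrices,
\begin{equation}
Z=\sum_{a=1}^k d_a\,\lambda_a\wedge\mu_a\ ,
\label{normal}
\end{equation}
where the $d_a$ are positive integers and $(\lambda_a,\mu_a)$ is a basis of $L_W=L\cap W$, for a $2k$-dimensional subspace $W$ of $V$. The vectors $(d_a\lambda_a,\mu_a)$ generate a sublattice $L'$ of $L_W$, on which $Z$ is unimodular.

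The anticommutator of the supercharges is proportional to $H-\cZ(P,Z)$, where, with real Dirac matrices,
\begin{equation}
\cZ(P,Z)=\Gamma^0\big(P_i\Gamma^i+\tfrac12Z_{ij}\Gamma^{ij}\big)
\end{equation}
is a real symmetric $32\times32$ matrix. Its largest eigenvalue is the BPS mass $M(P,Z)$. Conjugation by $\Gamma^0$ reverses the sign of $P$, and conjugation by a non-compact $\Gamma^i$ reverses that of $Z$, so $M$ does not depend on sign conventions. If $\xi$ is simple, i.e.\ the wedge product of two vectors, and $p$ is orthogonal to it, then $\cZ(p,\xi)^2=p^2+|\xi|^2$. The largest eigenvalue of a sum is at most the sum of the largest eigenvalues, so for any collection of such pairs
\begin{equation}
M\Big(\sum p_a,\sum\xi_a\Big)\le\sum\sqrt{p_a^2+|\xi_a|^2}\ .
\label{subadd}
\end{equation}
The same holds for integrals, and this is the bound $H\ge M$. A membrane with $H=M$ will be called BPS.

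It is convenient to dispose first of $k=0$ and $k=1$, for which the solutions are known. If $Z=0$ then $M=|P|$, and this is the energy of a membrane collapsed to a point and moving at the speed of light. If $k=1$, split $P$ into parts $P_\parallel$ along the plane $W$ and $P_\perp$ orthogonal to it. The eigenvalues of $\cZ^2$ are $P^2+|Z|^2\pm2|P_\parallel||Z|$, so
\begin{equation}
M^2=P_\perp^2+\big(|Z|+|P_\parallel|\big)^2\ .
\label{ranktwo}
\end{equation}
Take $\Sigma=W/L'$, let $\hat y$ be a unit vector in a non-compact direction, and consider the travelling wave (cf.\ Russo and Tseytlin 1997)
\begin{equation}
X=\sigma+wt+r\,\hat y\,\cos\Big(P_\parallel\cdot\sigma-|P_\parallel|\sqrt{1-w^2}\;t\Big)\ ,\qquad\sigma\in W\ ,
\label{wave}
\end{equation}
where $w=P_\perp/M$ and $r^2=2/(|P_\parallel||Z|)$, or $r=0$ if $P_\parallel=0$. This is single-valued because $C(\lambda,Z)=0$ for $\lambda\in W$, so that $P_\parallel\cdot\lambda=\Pi(\lambda)\in2\pi\Z$ on $L'$. It is the boost, orthogonal to $W$, of a membrane with displacement $y(\sigma^1-t)$. For that membrane the induced metric is $\eta+y'^2\ell\otimes\ell$, with $\ell=d\sigma^1-dt$ null. Its determinant is $-1$ and its inverse is $\eta^{-1}-y'^2\ell\otimes\ell$, from which the equations of motion follow. The energy density is $1+y'^2$, and the momentum density is $y'^2$ along $\sigma^1$ and $-y'$ along $\hat y$. Our choice of $r$ makes the average of $y'^2$ equal to $|P_\parallel|/|Z|$. Before the boost the energy is therefore $|Z|+|P_\parallel|$ and the momentum is $P_\parallel$. After it they are $M$ and $P$.

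From now on $k\ge2$. Let $v=se$ be a velocity in $V$, with $e$ a unit vector and $0\le s<1$, and put $c=\sqrt{1-s^2}$. Let $S_v$ be the linear map that stretches $e$ by $1/c$ and fixes all directions orthogonal to $e$. We use the same symbol for its action on bivectors. It undoes the Lorentz contraction, so the metric appropriate to an object moving with velocity $v$ is
\begin{equation}
g_v(x,y)=S_vx\cdot S_vy=x\cdot y+\frac{(v\cdot x)(v\cdot y)}{1-v^2}\ .
\end{equation}
For a simple bivector $\xi$, let $v_\perp$ be the part of $v$ orthogonal to its plane, and define
\begin{equation}
f_\xi(v)=c\,|S_v\xi|=|\xi|\sqrt{1-v_\perp^2}\ .
\end{equation}
This is minus the Nambu-Goto Lagrangian of a surface element with velocity $v$. For $p$ orthogonal to $\xi$, the Cauchy-Schwarz inequality gives
\begin{equation}
\sqrt{p^2+|\xi|^2}\ \ge\ p\cdot v+f_\xi(v)\ ,
\label{cs}
\end{equation}
with equality if and only if $p$ is the momentum of that surface element,
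\begin{equation}
p=-\nabla f_\xi(v)=\frac{|\xi|\,v_\perp}{\sqrt{1-v_\perp^2}}\ .
\label{mom}
\end{equation}
This includes the case $\xi=0$, in which equality requires $p=0$ because $|v|<1$.

Any bivector can be written as $Y=\sum y_a\,e_{2a-1}\wedge e_{2a}$, with $y_a>0$ and the $e_i$ orthonormal. Put $\|Y\|=\sum y_a$ and $\omega_Y=\sum e^{2a-1}\wedge e^{2a}$, so that $\omega_Y(Y)=\|Y\|$. Wirtinger's inequality states that $\omega_Y(\eta)\le|\eta|$ for every simple $\eta$. For $\eta\ne0$, equality holds precisely when $\eta$ is a positively oriented complex line for the complex structure $e_{2a-1}\mapsto e_{2a}$ on the span of the $e_i$. It follows that $\omega_{Y'}(Y)\le\|Y\|$ for any $Y'$, and that the function
\begin{equation}
F(v)=c\,\|S_vZ\|
\end{equation}
satisfies
\begin{equation}
F(v)\le\sum f_{\xi_a}(v)
\label{majorant}
\end{equation}
whenever $Z$ is a sum, or an integral, of simple bivectors $\xi_a$. The function $F$ is smooth in $v$ and $g$. This is because $\|S_vZ\|=\frac12{\rm tr}\sqrt{-(Zg_v)^2}$, where $Zg_v$ is regarded as an invertible map of the fixed space $W$.

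One consequence of (\ref{majorant}) will be used twice. Suppose that, for some decomposition of $Z$ into simple bivectors in $V$, it is an equality at a particular $v$. Its two sides then have the same gradient there. If each piece is given the momentum (\ref{mom}), the totals are therefore
\begin{equation}
\sum p_a=-\nabla F(v)\ ,\qquad\sum\sqrt{p_a^2+|\xi_a|^2}=F(v)-v\cdot\nabla F(v)\ .
\label{totals}
\end{equation}
Thus $-F$ behaves as a Lagrangian for the centre of mass. We claim that its Legendre transform is the BPS mass.

\medskip\noindent
(A) {\it For $k\ge2$ and any $P\in V$, the function $G(v)=P\cdot v+F(v)$ has exactly one critical point in the ball $|v|<1$, and its value there is $M(P,Z)$. The map $v\mapsto-\nabla F(v)$ is a diffeomorphism of the ball onto $V$.}
\medskip

To see that there is a critical point, write $Z=e\wedge b+Z'$ with $b$ and $Z'$ orthogonal to $e$. Then $F(se)=\|e\wedge b+cZ'\|$, so $G$ extends continuously to the closed ball, with $G(e)=P\cdot e+|b|$. Let $Z''$ be the projection of $Z'$ onto the orthogonal complement of $b$. If $Z''$ vanished then $Z$ would be simple, so $Z''\ne0$. Evaluating the form $\omega_{e\wedge b+Z''}$ on $e\wedge b+cZ'$ gives $F(se)\ge|b|+c\|Z''\|$. Hence
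\begin{equation}
G(se)-G(e)\ \ge\ \sqrt{1-s^2}\,\|Z''\|-(1-s)\,|P|\ ,
\end{equation}
which is positive for $s$ close to 1. The maximum of $G$ on the closed ball is therefore attained in the interior.

Now let $v$ be any critical point. Write $S_vZ=\sum z_a\,e_{2a-1}\wedge e_{2a}$ in normal form, and put $\xi_a=S_v^{-1}(z_a\,e_{2a-1}\wedge e_{2a})$. For this decomposition (\ref{majorant}) is an equality at $v$. So the function $\Phi(u)=P\cdot u+\sum f_{\xi_a}(u)$ lies above $G(u)$, touches it at $u=v$, and is critical there. The Hessian of $f_{\xi_a}$ is negative semidefinite, and its kernel is the plane of $\xi_a$. There are at least two of these planes and they meet only at the origin, so $\Phi$ has negative definite Hessian everywhere. It follows that $G(u)\le\Phi(u)<G(v)$ for all $u\ne v$, which proves uniqueness. It also follows that the Hessian of $F$ at $v$ is negative definite. Every $v$ is critical for exactly one $P$, namely $-\nabla F(v)$, so the last assertion of (A) is established. Moreover, (\ref{totals}) and (\ref{subadd}) give $M\le G(v)$.

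For the opposite inequality we use a boosted spinor. This is the standard description of a D=11 spinor with timelike bilinear (Gauntlett and Pakis 2003). The $k$ matrices $\Gamma^0\Gamma^{2a-1}\Gamma^{2a}$, in the frame just chosen, commute and square to one. Since $k\le4$, all their products are traceless, so their joint $+1$ eigenspace has dimension $32/2^k$. Let $\epsilon$ be a unit spinor in it. Since $k\ge2$, each $\Gamma^i$ and each $\Gamma^0\Gamma^i$ anticommutes with one of the $k$ matrices, and so has zero expectation value in $\epsilon$. The boost $B=\exp(\frac12\theta\,\Gamma^0\,e\cdot\Gamma)$, with $\tanh\theta=s$, is a symmetric matrix. The generator $\Gamma^0\,e\cdot\Gamma$ commutes with the terms of $\cZ$ that contain $e\cdot\Gamma$ and anticommutes with the others, so
\begin{equation}
\begin{aligned}
B^2&=\cosh\theta+\sinh\theta\;\Gamma^0\,e\cdot\Gamma\ ,\\
B\,\cZ(P,Z)\,B&=\cZ(S_vP,S_vZ)+\sinh\theta\,\big(P\cdot e+b\cdot\Gamma\big)\ .
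\end{aligned}
\end{equation}
Taking expectation values in $\epsilon$, we find
\begin{equation}
M\ \ge\ \frac{(B\epsilon)^T\cZ\,(B\epsilon)}{(B\epsilon)^T(B\epsilon)}=\frac{\|S_vZ\|+\sinh\theta\;P\cdot e}{\cosh\theta}=G(v)\ .
\end{equation}
This completes the proof of (A).

As a check, let $Z=z(e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6)$ and let $P$ point along $e_1$. For $v$ along $e_1$ we have $F=z(1+2c)$, and so $M=z+\sqrt{P^2+4z^2}$. The same answer follows directly from $\cZ$, in which the first winding term commutes with all the other terms while the remaining two anticommute with the momentum term. It differs from $\sqrt{P^2+9z^2}$, the energy of a boosted static membrane, because the shape of the membrane has to change with its velocity.

Let $v$ henceforth be the critical point determined by $(P,Z)$. The normal form of $S_vZ$ defines a complex structure on $S_vW$, which we carry back to a complex structure $J$ on $W$. This is the orthogonal factor in the polar decomposition of $Zg_v$, up to a fixed sign, so it does not depend on the choice of frame. We thus have a complex torus
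\begin{equation}
A=(W/L_W,\,J)\ \subset\ T^n\ ,
\end{equation}
whose complex structure depends on the momentum as well as on the winding and the vacuum. It controls all the BPS membranes.

\medskip\noindent
(B) {\it For $k\ge2$, a membrane with charges $(P,Z)$ is BPS if and only if, apart from pieces with zero area and zero momentum, it is a union of holomorphic curves in translates of $A$, all moving rigidly with velocity $v$. In particular, a BPS membrane exists if and only if $Z$ is the class of an effective curve in $A$.}
\medskip

Let $\omega$ be the constant two-form $\omega(\xi)=\omega_{S_vZ}(S_v\xi)$. By (\ref{cs}), Wirtinger's inequality and (A), any configuration satisfies
\begin{equation}
H\ \ge\ P\cdot v+c\int_\Sigma|S_v\xi|\ \ge\ P\cdot v+c\,\omega(Z)=M\ .
\label{chain}
\end{equation}
Equality in the first step means that $p$ is given everywhere by (\ref{mom}). Equality in the second means that every non-zero $\xi$ is a positively oriented complex line in $(W,J)$. Extend $J$ to a constant $g_v$-orthogonal complex structure on all ten space dimensions. The image of $\Sigma$ is then a closed positive integral current of bidimension $(1,1)$. By a theorem of King (1971), such a current is a sum of holomorphic curves with positive integer multiplicities. Each irreducible curve is tangent to $W$, so it lies in a translate of $A$. Translating all of them into $A$ gives an effective curve of class $Z$.

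Conversely, let $x:\Sigma\to A$ be a holomorphic map of class $Z$ from a compact Riemann surface, not necessarily connected, and set
\begin{equation}
X(t,\sigma)=x(\sigma)+vt\ .
\label{rigid}
\end{equation}
In the covering Minkowski space, the space coordinates of the frame with velocity $v$ are $S_v(X-vt)$. In that frame (\ref{rigid}) is the static surface $S_vx(\Sigma)$, which is holomorphic and hence minimal. The equations of motion are local and Lorentz invariant, so (\ref{rigid}) solves them. Its momentum density is (\ref{mom}), and its tangent bivectors give a decomposition of $Z$ for which (\ref{majorant}) is an equality at $v$. By (\ref{totals}), its momentum is $-\nabla F(v)=P$ and its energy is $G(v)=M$. This proves (B). The unbroken supersymmetries are those of the static curve in its rest frame. They form the top eigenspace of $\cZ(0,S_vZ)$, so there are $32/2^k$ of them.

The existence question is now one of algebraic geometry. Consider the covering torus $A'=(W/L',J)$, and let $\Theta$ be the two-form on $W$ inverse to $Z$. That is, if $Z=\sum x_a\wedge y_a$ for a basis $(x_a,y_a)$ of $W$, then $\Theta=\sum x^a\wedge y^a$ in the dual basis. Using the basis $(d_a\lambda_a,\mu_a)$, we see that $\Theta$ is integral and unimodular on $L'$. Using a basis of the form $(x_a,Jx_a)$, which exists by the definition of $J$, we see that it is positive of type $(1,1)$. So $(A',\Theta)$ is a principally polarized abelian variety of dimension $k$. The bivector $Z$ is its minimal curve class, the Poincar\'e dual of $\Theta^{k-1}/(k-1)!$.

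Every principally polarized abelian variety of dimension at most three is a product of Jacobians of smooth curves (Oort and Ueno 1973). By Poincar\'e's formula, the Abel-Jacobi image of a curve in its Jacobian has the minimal class (Birkenhake and Lange 2004). The union of these images, each placed so as to pass through the origin of $A'$, is therefore a connected curve of class $Z$ whose components have genera adding up to $k$. The covering $A'\to A$ is the identity on $W$, so it maps this curve to one of class $Z$ in $A$. This use of isogenies is familiar from curve counting (see Bryan et al.\ 2018). Together with (B), and the solutions for $k\le1$, it gives the main result.

\medskip\noindent
(C) {\it On $T^7$, in every vacuum, every non-zero electric charge $(\Pi,Z)$ is carried by a connected classical supermembrane whose energy is exactly the BPS mass. If $Z$ has rank $2k>0$, the membrane can be chosen to be an immersed surface of genus $k\le3$, or a nodal degeneration of one.}
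\medskip

No smaller genus is possible, since the one-cycles of $\Sigma$ must span $W$. Note also that (C) holds on any $T^n$ with $n\le9$, provided that $k\le3$.

The nodal membranes occur only in special vacua. To show this, fix $(\Pi,Z)$ with $k\ge2$, and consider the map from vacua to the Siegel space of those complex structures on $W$ for which $\Theta$ is positive of type $(1,1)$. It is the composite
\begin{equation}
(g,C)\ \mapsto\ (g,P)\ \mapsto\ (g,v)\ \mapsto\ (g_v,v)\ \mapsto\ J\ ,
\label{period}
\end{equation}
and each step is a submersion. For the first, put $Z$ in the form $\sum z_a\,e_{2a-1}\wedge e_{2a}$. Given $i$, choose $a$ with $i\ne2a-1,2a$. The three-form $C=e^i\wedge e^{2a-1}\wedge e^{2a}$ has $C(\cdot,Z)=z_ae^i$, so the linear map $C\mapsto C(\cdot,Z)$ is onto. The second step is a diffeomorphism by (A). The third is a diffeomorphism onto the space of all pairs of a metric and a vector, with inverse
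\begin{equation}
g=g_v-\frac{(g_vv)\otimes(g_vv)}{1+g_v(v,v)}\ .
\end{equation}
The last step restricts the metric to $W$ and then applies a map that is equivariant under the symplectic group of $(W,\Theta)$, which acts transitively on Siegel space. It follows that a set of measure zero in Siegel space corresponds to a set of vacua of measure zero. The products of lower-dimensional varieties form such a set, as do the hyperelliptic Jacobians when $k=3$. Since there are only countably many charges, in almost every vacuum all the membranes just constructed are smooth, and those of genus three are not hyperelliptic. The first step of (\ref{period}) also confirms the earlier remark that, in a generic vacuum, the momentum along $W$ never vanishes.

We are now in a position to examine fluctuations. By a zero mode we mean a solution of the linearized equations, on the same worldvolume, that is invariant under the Killing vector $\partial_t+v\cdot\partial_X$ preserving (\ref{rigid}).

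\medskip\noindent
(D) {\it In almost every vacuum, the membranes of (C) with $k=2$ or $3$ have exactly ten bosonic zero modes, which are the translations, and $16+4k$ fermionic zero modes, which are the broken supersymmetries.}
\medskip

In the rest frame a zero mode is a static fluctuation of a holomorphic curve in a flat space of five complex dimensions. We can therefore follow the usual analysis of wrapped membranes (Dedushenko and Witten 2016; see also Huang et al.\ 2026). Choose a complex three-dimensional subspace containing $W$, and let $\cN$ be the normal bundle of $\Sigma$ in these three directions. Then $\det\cN$ is the canonical bundle $K$, and the full normal bundle is $\cN\oplus\cO^2$. The sequence $0\to T_\Sigma\to\cO^3\to\cN\to0$ gives
\begin{equation}
0\to\C^3\to H^0(\cN)\to H^1(T_\Sigma)\to H^1(\cO^3)\ .
\end{equation}
The last map is Serre dual to the map $\C^3\otimes H^0(K)\to H^0(K^2)$ that multiplies by the differentials of the three coordinates. These differentials span $H^0(K)$, because $A'$ is the Jacobian of $\Sigma$. Products of holomorphic differentials span $H^0(K^2)$ in genus two. They also do so for a non-hyperelliptic curve of genus three, because a smooth plane quartic lies on no conic. The last map is therefore injective, and $h^0(\cN)=3$.

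The Jacobi fields of a compact complex submanifold of a K\"ahler manifold are the holomorphic sections of its normal bundle (Simons 1968). There are thus $2(3+2)=10$ real bosonic zero modes, and the translations account for all of them. The physical fermions are two-dimensional spinors with values in a chiral spin bundle of $\cN\oplus\cO^2$. Those of positive two-dimensional chirality are sections of
\begin{equation}
K^{1/2}\otimes K^{-1/2}\otimes\Lambda^{\rm even}(\cN\oplus\cO^2)=\cO^{\oplus2}\oplus K^{\oplus2}\oplus\cN^{\oplus2}\ ,
\end{equation}
and $\Lambda^{\rm odd}$ would give the same bundle. The Dirac operator acts on them as $\bar\partial$, and the components of negative chirality are their complex conjugates. The number of real fermionic zero modes is therefore $4(1+k+3)$, which is 24 for $k=2$ and 28 for $k=3$. In both cases this equals $32-32/2^k$, the number of broken supersymmetries. Each of these gives an independent zero mode, so (D) follows.

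The collective coordinates of these membranes are thus exactly those of a BPS particle. Quantizing the translations along $T^7$ gives the condition (\ref{canonical}), and quantizing the fermionic zero modes gives $2^{12}$ or $2^{14}$ states. At leading semiclassical order each solution therefore yields a single short multiplet, with the right charge and mass, and there is no degenerate multiplet on the same worldvolume with which it could combine.

It might be supposed that (C) is an automatic consequence of supersymmetry. It is not, and one more compact dimension is enough to show it. On $T^8$ or $T^9$ the winding can have rank eight, with Pfaffian $m=d_1d_2d_3d_4$. Statements (A) and (B) still apply to a membrane probing these backgrounds, but the outcome now depends on arithmetic.

\medskip\noindent
(E) {\it Let $n=8$ or $9$ and $k=4$. If $Z$ is divisible by two, there is a BPS membrane for every momentum and in every vacuum. If $m$ is odd then, in almost every vacuum and for every momentum $\Pi$, the energy of all membranes with charge $(\Pi,Z)$ exceeds the BPS mass by a fixed positive amount, depending on the charge and the vacuum.}
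\medskip

For the first part, form $A'$ from the bivector $Z/2$, keeping the same $J$. Then $Z$ is twice the minimal class. A general principally polarized abelian fourfold is a Prym variety (Beauville 1977), and its Abel-Prym curve has twice the minimal class (Birkenhake and Lange 2004). Curves of bounded degree have limits, so this class is effective on every such fourfold. Its image in $A$ gives the required membrane by (B).

For the second part we use a theorem of Engel et al.\ (2025). It states that, outside a countable union of proper subvarieties of the moduli space, every curve on a principally polarized abelian variety of dimension at least four has an {\it even} multiple of the minimal class. By (\ref{period}), this applies to $A'$ in almost every vacuum. Since $mL_W\subset L'$, multiplication by $m$ is a holomorphic map $A\to A'$. It would send a curve of class $Z$ to one of class $m^2Z$, which is an odd multiple of the minimal class. Hence $Z$ is not effective in $A$. Now the least $g_v$-area of an integral cycle of class $Z$ in $T^n$ is attained (Federer and Fleming 1960), and projection onto $T^n$ does not increase area. If this least area were equal to $\omega(Z)$, the minimizer would be holomorphic, by the argument used for (B). It is therefore strictly larger, and the first inequality of (\ref{chain}) gives the gap.

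For $m=1$ the recent theorem is not needed. The Matsusaka-Ran criterion (Birkenhake and Lange 2004) says that the minimal class is effective only on products of Jacobians, and in dimension four these have at most 9 moduli out of 10. For such a charge, finding the vacua with a BPS membrane is precisely the Schottky problem. The results so far are collected in Table 1.

\begin{table}[h]
\centerline{\footnotesize Table 1. {\bf BPS membranes on a torus}}
\medskip\small\centering
\begin{tabular}{||l|l|c|l||}
\hline\hline
charge & membrane & supersymmetry & exists in\\
\hline
$k=0$ & point & 1/2 & every vacuum\\
$k=1$, $P_\parallel=0$ & flat torus & 1/2 & every vacuum\\
$k=1$, $P_\parallel\ne0$ & torus with wave & 1/4 & every vacuum\\
$k=2$ & genus two curve & 1/4 & every vacuum\\
$k=3$ & genus three curve & 1/8 & every vacuum\\
\hline
$k=4$, $Z$ even & Abel-Prym curve & 1/16 & every vacuum\\
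$k=4$, $m$ odd & none generically & 1/16 & almost no vacuum\\
\hline\hline
\end{tabular}
\end{table}

Let us return to $T^7$, and ask in what limit these membranes are perturbative. If all radii are of order $R\gg1$, the masses of a momentum mode, a wrapped membrane, a wrapped fivebrane and a Kaluza-Klein monopole are of order $R^{-1}$, $R^2$, $R^5$ and $R^8$. The four-dimensional Planck mass is of order $R^{7/2}$, so in Planck units these masses are
\begin{equation}
R^{-9/2}\ ,\qquad R^{-3/2}\ ,\qquad R^{3/2}\ ,\qquad R^{9/2}\ .
\label{scales}
\end{equation}
The light charges are exactly the 28 electric ones. Worldvolume loops and gravitational self-interaction are both governed by $R^{-3}$. There is one difference from the heterotic string, whose 28 electric masses all scale with the same power of the coupling. In (\ref{scales}) they fall into two groups, with exponents in the ratio $3:1$. This cannot be avoided.

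Consider any limit in which the radii scale as powers of a large parameter $\Lambda$, with the axions fixed. The masses of the 56 basic charges, in Planck units, scale according to the weights of the ${\bf 56}$ of $E_7$ (Witten 1995; see Baines et al.\ 2026 for a recent account). In the $SL(8)$ basis they scale as $\Lambda^{\pm(\alpha_i+\alpha_j)}$, where $1\le i<j\le8$ and $\sum\alpha_i=0$.

\medskip\noindent
(F) {\it In any such limit in which 28 of the basic charges become light, the largest of their exponents is, in magnitude, at least three times the smallest.}
\medskip

The hypothesis says that no $\alpha_i+\alpha_j$ vanishes. Order the $\alpha_i$ so that $\alpha_1\ge\dots\ge\alpha_8$. Reversing all the signs if necessary, we may assume that $\alpha_4+\alpha_5>0$. The sum rule can be written in the two forms
\begin{equation}
\begin{aligned}
-(\alpha_7+\alpha_8)&=(\alpha_1+\alpha_6)+(\alpha_2+\alpha_3)+(\alpha_4+\alpha_5)\ ,\\
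\alpha_4+\alpha_5&=-(\alpha_1+\alpha_6)-(\alpha_2+\alpha_7)-(\alpha_3+\alpha_8)\ .
\end{aligned}
\end{equation}
If $\alpha_1+\alpha_6>0$, the three terms on the right of the first line are all positive. Otherwise those on the right of the second line are. In either case one exponent is, in magnitude, the sum of three others, which proves (F). So the N=8 theory has no limit of this kind with all 28 electric charges at a single scale, and the membrane limit comes as close to one as is possible. This accords with the arguments that a membrane is never the lightest object in an infinite distance limit (\'Alvarez-Garc\'ia et al.\ 2022).

One may still wonder whether some other limit could make light a charge that the membrane misses. Up to duality, none can.

\medskip\noindent
(G) {\it A charge in the 56-dimensional lattice becomes arbitrarily light in Planck units, along some sequence of vacua, if and only if it is related by $E_7(\Z)$ to an electric charge $(\Pi,Z)$.}
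\medskip

Electric charges become light in the limit (\ref{scales}). For the converse, recall that the quartic invariant $I_4$ is a fixed quartic polynomial in the central charges (Kallosh and Kol 1996). Hence $|I_4|$ is at most a constant times $M^4$ in Planck units. As $I_4$ is independent of the vacuum, it vanishes for any charge $Q$ that becomes light. The non-zero rational charges with $I_4=0$ form exactly three orbits of $E_7(\Q)$ (Krutelevich 2007). Pure windings with $k=1,2,3$ have $I_4=0$ and preserve different fractions of the supersymmetry, so they lie in different orbits (Ferrara and Maldacena 1998) and represent all three. Thus $Q=\gamma Q_0$, with $Q_0$ electric and $\gamma\in E_7(\Q)$. By (\ref{scales}), the electric subspace is the sum of the weight spaces on one side of a hyperplane, so it is preserved by a Borel subgroup ${\cal B}$. The decomposition $E_7(\Q)=E_7(\Z)\,{\cal B}(\Q)$, valid for any Chevalley group (Steinberg 1968), lets us write $\gamma=\gamma_1\gamma_2$ accordingly. Then $\gamma_1^{-1}Q=\gamma_2Q_0$ is both integral and electric, as required.

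Statements (C) and (G) together give a concrete form of $p$-brane democracy. Any BPS particle that is light in any corner of the moduli space, whether it is described there as a string, a D-brane or a fivebrane, has a U-dual with the charge and mass of a single classical membrane of genus at most three.

It remains to say what has not been shown. Statements (A) to (E) concern classical solutions and their linearized fluctuations, so they supply the leading term of a semiclassical expansion in every electric sector. We have not shown that the higher terms can be defined. Nor does the argument remove the continuous spectrum caused by spikes of zero area (de Wit et al.\ 1989, 1997), although (B) shows that, for $k\ge2$, such spikes carry none of the momentum of a BPS membrane. The full degeneracy of BPS states also involves curves of higher genus and changes of topology, which we have not counted. By (B), however, the relevant curves for non-zero momentum are the same as those in the static problem on a different abelian variety, so existing methods of curve counting should be applicable. Whether they reproduce the degeneracies required by U-duality at every momentum would be a stringent test of the quantum supermembrane.

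\vskip 1cm
\centerline{\bf References}
\bigskip

\rf \'Alvarez-Garc\'ia R, Kl\"awer D and Weigand T, {\it Phys. Rev.} {\bf D105} (2022) 066024.
\rf de Azc\'arraga J A, Gauntlett J P, Izquierdo J M and Townsend P K, {\it Phys. Rev. Lett.} {\bf 63} (1989) 2443.
\rf Baines S, Collazuol V, Fraiman B, Gra\~na M and Waldram D, {\sl EFTs with symmetric moduli spaces: the landscape and the swampland}, arXiv:2605.26212 (2026).
\rf Beauville A, {\it Invent. Math.} {\bf 41} (1977) 149.
\rf Becker K, Becker M and Strominger A, {\it Nucl. Phys.} {\bf B456} (1995) 130.
\rf Bergshoeff E, Sezgin E and Townsend P K, {\it Phys. Lett.} {\bf 189B} (1987) 75.
\rf Birkenhake C and Lange H, {\sl Complex Abelian Varieties}, 2nd edition (Springer 2004), chapters 11 and 12.
\rf Bryan J, Oberdieck G, Pandharipande R and Yin Q, {\it Algebraic Geometry} {\bf 5} (2018) 398.
\rf Dedushenko M and Witten E, {\it Adv. Theor. Math. Phys.} {\bf 20} (2016) 1.
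\rf de Wit B, L\"uscher M and Nicolai H, {\it Nucl. Phys.} {\bf B320} (1989) 135.
\rf de Wit B, Peeters K and Plefka J C, {\sl Supermembranes with winding}, hep-th/9705225 (1997).
\rf Duff M J, Inami T, Pope C N, Sezgin E and Stelle K S, {\it Nucl. Phys.} {\bf B297} (1988) 515.
\rf Engel P, de Gaay Fortman O and Schreieder S, {\sl Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704 (2025), Theorem 1.1.
\rf Ezawa K, Matsuo Y and Murakami K, {\sl BPS configuration of supermembrane with winding in M-direction}, hep-th/9706002 (1997).
\rf Federer H and Fleming W H, {\it Ann. Math.} {\bf 72} (1960) 458.
\rf Ferrara S and Maldacena J, {\it Class. Quantum Grav.} {\bf 15} (1998) 749.
\rf Gauntlett J P and Pakis S, {\it JHEP} {\bf 04} (2003) 039.
\rf Gutowski J, Papadopoulos G and Townsend P K, {\it Phys. Rev.} {\bf D60} (1999) 106006.
\rf Hackett-Jones E J, Page D C and Smith D J, {\sl Topological charges for branes in M-theory}, hep-th/0306267 (2003).
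\rf Huang Y, Lou Q, Tian J and Wang Y-N, {\sl A note on the quantization of M2-branes on local Calabi-Yau manifolds}, arXiv:2611.00687 (2026).
\rf Hull C M and Townsend P K, {\it Nucl. Phys.} {\bf B438} (1995) 109.
\rf Kallosh R and Kol B, {\it Phys. Rev.} {\bf D53} (1996) 5344.
\rf King J R, {\it Acta Math.} {\bf 127} (1971) 185.
\rf Krutelevich S, {\it J. Algebra} {\bf 314} (2007) 924.
\rf Maldacena J, Moore G and Strominger A, {\sl Counting BPS black holes in toroidal type II string theory}, hep-th/9903163 (1999).
\rf Obers N A and Pioline B, {\it Phys. Rep.} {\bf 318} (1999) 113.
\rf Oort F and Ueno K, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 20} (1973) 377.
\rf Russo J G and Tseytlin A A, {\it Nucl. Phys.} {\bf B490} (1997) 121.
\rf Simons J, {\it Ann. Math.} {\bf 88} (1968) 62.
\rf Steinberg R, {\sl Lectures on Chevalley Groups} (Yale University 1968), section 8.
\rf Townsend P K, {\sl P-brane democracy}, hep-th/9507048 (1995).
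\rf Witten E, {\it Nucl. Phys.} {\bf B443} (1995) 85.

\end{document}
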